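\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\newcommand{\F}{\mathbf F_q}
\newcommand{\Fb}{\overline{\mathbf F}_q}
\newcommand{\K}{\overline{K}_c}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\begin{document}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\pagestyle{plain}
\title{Differential Equations for $\F$-Linear Functions:
Solutions and Classification at an Arbitrary Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all continuous $\F$-linear solutions, near the origin, of a
system $\tau du=P(\tau)u$ with Carlitz derivatives. For a holomorphic $P$
with a small non-resonant constant term $\pi_0$, Kochubei found solutions
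$W(g(t))$, where $W$ is a convergent series and $g$ solves a system with
constant coefficients. We show that for holomorphic $P$ all solutions have
this form if and only if a rank condition holds; it is automatic unless
$-x$ is an eigenvalue of $\pi_0$. For every $P$, even one with a pole, the
representation remains valid if we admit one more family of model
equations and read $W$ as an asymptotic series. We give the complete
formal and analytic classification of these systems. In particular, we
determine exactly when the series converges.
\end{abstract}

\section{INTRODUCTION}

Let $q$ be a power of a prime $p$, let $K=\F((x))$ with $|x|=q^{-1}$, and
let $\K$ be the completed algebraic closure of $K$. For an $\F$-linear
function $u$ from a neighbourhood of zero in $K$ to $(\K)^m$, put
$$
\tau u=u^q,\qquad (\Delta u)(t)=u(xt)-xu(t),\qquad d=\tau^{-1}\Delta ,
$$
powers of vectors being taken component-wise. In the theory of
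differential equations started by Kochubei \cite{K1}, the Carlitz
derivative $d$ replaces differentiation, and $\tau$ replaces
multiplication by the independent variable. Thus a system with a regular
singularity is written as
\begin{equation}\label{sys}
\tau du=P(\tau)u,\qquad P(\tau)=\sum_{k\ge 0}\pi_k\tau^k,
\end{equation}
with $m\times m$ matrices $\pi_k$ over $\K$.

The main result on such systems is Theorem 2 of \cite{K2}. Suppose that
the $\pi_k$ are bounded, that all entries of $\pi_0$ have absolute value
less than 1, and that the eigenvalues of $\pi_0$ satisfy
\begin{equation}\label{nonres}
\lambda_i-\lambda_j^{q^k}\ne x^{q^k}-x\qquad\text{for all $i,j$ and all }k\ge1 .
\end{equation}
Then \eqref{sys} has a matrix solution
\begin{equation}\label{rep}
u(t)=W(g(t)),\qquad W(z)=\sum_{k\ge0}w_kz^{q^k},
\end{equation}
where $\tau dg=\pi_0g$, $w_0=I$, and $W$ converges near zero. The survey
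\cite{K4} gives the theorem with the same hypotheses, and we know of no
later extension. Over $\mathbb C$ the non-resonance condition can be
dropped, because shearing transformations reduce every regular singular
system to one with a constant matrix \cite{H}. Kochubei observed that the
analogous substitution fails for the scalar equation with $\pi_0=-x$.

In this paper we remove all the hypotheses. The coefficient $P$ will be
any convergent series, and it may contain finitely many negative powers
of $\tau$, so that irregular singularities are included.

We first settle the fate of the classical statement. For a holomorphic
$P$, all continuous solutions have the form \eqref{rep}, with a convergent
$W$ and with $\tau dg=Cg$ for a constant matrix $C$, if and only if
$$
\rank\,(xI+P(\tau))^m=\rank\,(xI+\pi_0)^m,
$$
the first rank being taken over the skew field of series in $\tau$
(Theorem \ref{const}). This always holds when $-x$ is not an eigenvalue of
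$\pi_0$, whatever the size of $\pi_0$ and its resonances. For every other
$\pi_0$ it fails for some $P$.

The missing solutions come from the equations
$g(x^rt)=g(t)^{q^h}$, $r,h\ge1$, to which we assign the slope $h/r$;
constant systems have slope 0. Our main result (Theorem \ref{main}) says
that for every $P$ the formula $u=W(g)$ is a bijection from the solutions
of a direct sum of these model equations onto the solutions of
\eqref{sys}. Here $W$ is a continuous $\F$-linear map which has the
series in \eqref{rep} as its asymptotic expansion.

The series can diverge, and we find all obstructions to its convergence.
If the model has slopes $\sigma_1<\dots<\sigma_l$ with multiplicities
$m_1,\dots,m_l$, there are exactly
$\sum_{i<j}m_im_j(\sigma_j-\sigma_i)$ independent obstructions. Those
involving the slope 0 belong to $\K$, while the others belong to explicit
groups of sequences. They yield the classification of all systems
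\eqref{sys} under convergent meromorphic substitutions (Theorems
\ref{moduli} and \ref{rigid}).

We treat \eqref{sys} as a conjugacy problem for an additive germ, and
several ideas come from neighbouring subjects. Lemma \ref{PD} is a
Poincar\'e--Dulac normalization; for ultrametric linearization, and the
small divisors met by non-additive germs, see \cite{HY,Li}. For $m=1$ the
reduction to a model of positive slope is a case of B\"ottcher's theorem,
see Ruggiero \cite{R}. The formal reduction rests on the
Dieudonn\'e--Manin theorem; a similar passage between skew and commutative
Laurent series appears in \cite{M}. The convergence of eigenvectors of
extreme slope is analogous to de Jong's reverse filtration \cite{dJ}, and
the cut-off in Lemma \ref{sum} imitates constructions of smooth
conjugacies going back to Sternberg \cite{S}. The scheme of Sect.~5 is that
of Birkhoff and Guenther \cite{BG} and Ramis, Sauloy and Zhang \cite{RSZ}
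for complex $q$-difference equations, where the same number of invariants
occurs.

\section{MODEL EQUATIONS}

Let $\widehat\D$ be the skew field of formal series
$\sum_{n\ge n_0}a_n\tau^n$, $n_0\in\mathbb Z$, $a_n\in\K$, with
$\tau a=a^q\tau$. Matrices over $\widehat\D$ are called {\it formal}, and
matrices over $\K$ {\it constant}. For a constant matrix $a$, we denote by
$|a|$ the largest absolute value of its entries, and by $a^{(n)}$ the
matrix of their $q^n$-th powers. For $F=\sum a_n\tau^n$ put
$$
\ord F=\min\{n:a_n\ne0\},\qquad \|F\|=\sup_n|a_n| .
$$
We call $F$ {\it convergent} if $\log^+|a_n|=O(q^n)$ as $n\to+\infty$,
where $\log^+=\max(\log,0)$. Then $F$ defines a germ at zero of a
continuous $\F$-linear map, and products correspond to compositions. If
also $\ord F\ge0$, we call $F$ {\it holomorphic} and write
$\overline F=a_0$.

Matrices with $\|F\|\le1$ are convergent, and this inequality is preserved
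by sums and products. For a holomorphic $F$ we have
\begin{equation}\label{scale}
\|\epsilon^{-1}F\epsilon-\overline F\|
=\sup_{n\ge1}|a_n||\epsilon|^{q^n-1}\longrightarrow0,\qquad \K\ni\epsilon\to0 .
\end{equation}
The geometric series now shows that $F$ has a holomorphic inverse if
$\overline F$ is invertible. Hence the convergent series form a skew field
$\D$ (cf.\ \cite{K3}). The holomorphic ones form a ring $\R$ whose non-zero
elements are units times powers of $\tau$. As over a commutative discrete
valuation ring, finitely generated torsion-free $\R$-modules are free.
Invertibility of a matrix means invertibility over the relevant skew
field, and columns are regarded as right modules.

For any convergent $P$, the system $\tau du=P(\tau)u$ reads
\begin{equation}\label{dyn}
u(xt)=\Phi(u(t)),\qquad \Phi=xI+P(\tau).
\end{equation}
A {\it solution of $\Phi$} is a germ at $0\in K$ of a continuous
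$\F$-linear vector function satisfying \eqref{dyn}. A formal matrix $X$
with $\Phi X=X\Psi$ is an {\it intertwiner}. A convergent intertwiner maps
solutions of $\Psi$ to solutions of $\Phi$. We call $\Phi$ and $\Psi$
{\it formally equivalent} if they have an invertible intertwiner, and
{\it equivalent} if they have a convergent invertible one. We shall often
use the following observation.

\medskip
(S) {\it If $\Phi,\Psi$ are holomorphic and have a non-zero intertwiner
of order $n$, then $\mu=\nu^{q^n}$ for some eigenvalues $\mu$ of
$\overline\Phi$ and $\nu$ of $\overline\Psi$.}

\medskip
Indeed, the leading coefficient $a\ne0$ satisfies
$\overline\Phi a=a\overline\Psi^{(n)}$.

A holomorphic $\Phi$ is {\it contracting} if the eigenvalues of
$\overline\Phi$ lie in the open unit disk. By the Jordan form and
\eqref{scale}, a constant conjugation then gives $\|\Phi\|<1$.

A {\it pure model of slope $0$} is a constant matrix whose eigenvalues
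satisfy $0<|\mu|<1$. For $\sigma=h/r>0$ in lowest terms, a {\it pure model
of slope $\sigma$} is a direct sum of copies of the $r\times r$ matrix
$$
E_\sigma:\ (z_1,\dots,z_r)\longmapsto(z_2,\dots,z_r,z_1^{q^h}).
$$
This is the equation $g(x^rt)=g(t)^{q^h}$ written as a system. For such a
model $M^r=\tau^hI$. Each row and column of $M^n$, $n\in\mathbb Z$, has a
single non-zero entry, of the form $\tau^k$ with $k=\sigma n+O(1)$.

The solutions of a pure model $M$ are exactly the functions
\begin{equation}\label{gsol}
g\Big(\sum_n\xi_nx^n\Big)=\sum_n\xi_nM^n(z),\qquad \xi_n\in\F ,
\end{equation}
where the constant vector $z$ is arbitrary for slope 0, and $|z|<1$ for a
positive slope. To see this, put $z=M^{-n}(g(x^n))$ with a large $n$.
Slope 0 gives the analogs of the power function introduced in \cite{K2}.

A {\it model} is a direct sum $M=M_1\oplus\dots\oplus M_l$, $l\ge0$, of
pure models with slopes $\sigma_1<\dots<\sigma_l$. We denote the size of
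$M_i$ by $m_i$.

\begin{lem}\label{hom}
Let $M,M'$ be pure models of slopes $\sigma,\sigma'$. A formal solution of
$XM=M'X$ is zero if $\sigma\ne\sigma'$, and converges if $\sigma=\sigma'$.
If $\sigma<\sigma'$, then for any formal $F$ the equation
\begin{equation}\label{homol}
XM-M'X=F
\end{equation}
has the unique formal solution $X=\sum_{n\ge0}M'^nFM^{-n-1}$.
\end{lem}

{\it Proof}. For a fixed $X\ne0$ we have
$\ord(M'^nXM^{-n})\ge(\sigma'-\sigma)n-O(1)$, $n\in\mathbb Z$. Letting
$n\to\pm\infty$ we obtain both assertions concerning different slopes. If
$\sigma=\sigma'=h/r>0$, then $X\tau^h=\tau^hX$, so the coefficients of $X$
have entries in $\mathbf F_{q^h}$. If $\sigma=\sigma'=0$, each term of $X$
is an intertwiner, and by (S) only finitely many terms are non-zero.
$\quad\blacksquare$

\medskip
Thus a formal equivalence of models is block diagonal and convergent, and
it preserves the numbers $\sigma_i,m_i$. In slope 0, conjugation by a power
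of $\tau$ moves the eigenvalue of each Jordan block into the annulus
$q^{-q}<|\mu|\le q^{-1}$. By (S), two matrices normalized in this way are
formally equivalent only if they are similar over $\K$. This classifies
the models.

\section{REDUCTION OF FIRST ORDER SYSTEMS}

Let $\Fb$ be the algebraic closure of $\F$ in $\K$. Every $\nu\in\K$ with
$|\nu|\le1$ is at a distance less than 1 from a unique $\zeta\in\Fb$, and
$\nu^{q^n}-\zeta^{q^n}\to0$. Hence, for any $\nu\in\K$, all limit points of
the sequence $\nu^{q^n}$ belong to $\Fb$. This is why small divisors do
not occur in the next lemma.

\begin{lem}\label{PD}
Let $\Phi$ be holomorphic of size $m$, and let
$A=\overline\Phi=\bigoplus_\mu(\mu I+H_\mu)$ be in Jordan form, where $\mu$
runs over the distinct eigenvalues. There is a holomorphic $U$ with
$\overline U=I$ such that the block $(\mu,\nu)$ of $\Psi=U^{-1}\Phi U$
contains the power $\tau^n$ only if
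\begin{equation}\label{res}
\mu=\nu^{q^n},\qquad\text{or}\qquad \mu\in\Fb\ \text{ and }\ |\mu-\nu^{q^n}|<1 .
\end{equation}
\end{lem}

{\it Proof}. By the remark above, there is $\delta\in(0,1]$ such that
$|\mu-\nu^{q^n}|\ge\delta$ whenever $n\ge1$ and \eqref{res} fails. On the
block $(\mu,\nu)$ the operator $a\mapsto Aa-aA^{(n)}$ is the sum of the
scalar $\mu-\nu^{q^n}$ and an operator of norm at most 1 whose $2m$-th
power is zero. So, when \eqref{res} fails, it has an inverse of norm at
most $1/\varepsilon$, where $\varepsilon=\delta^{2m}$. A scalar conjugation
does not affect the assertion, and by \eqref{scale} we may assume that
$\|\Phi-A\|\le\varepsilon$.

We remove the unwanted terms for $n=1,2,\dots$ in turn. Let $y\tau^n$ be
the unwanted part in degree $n$. Solve $Aa-aA^{(n)}=-y$ with $|a|\le1$, and
put $V=I+a\tau^n$. Then
$$
V^{-1}\Phi V-A=V^{-1}\bigl(-y\tau^n+(\Phi-A)V\bigr).
$$
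The right-hand side is congruent to $\Phi-A-y\tau^n$ modulo $\tau^{n+1}$.
Its norm is again at most $\varepsilon$, since $V^{\pm1}$ are holomorphic of
norm 1 and $\varepsilon\le1$. The product of the successive matrices $V$
converges $\tau$-adically to a matrix $U$ with $\|U\|\le1$, and such a
matrix is convergent. $\quad\blacksquare$

\medskip
If the eigenvalues outside $\Fb$ are listed first, then \eqref{res} gives
\begin{equation}\label{two}
\Psi=\begin{pmatrix}\Psi'&0\\ \ast&\Psi''\end{pmatrix},
\end{equation}
where $\Psi''$ corresponds to the eigenvalues in $\Fb$. The block $\Psi'$
can be sheared. Divide its eigenvalues into classes under
$\mu\sim\mu^{q^n}$, $n\in\mathbb Z$. In each class there is an eigenvalue
$\mu_0$ such that every member is $\mu=\mu_0^{q^{a_\mu}}$ with a unique
$a_\mu\ge0$. The block $(\mu,\nu)$ of $\Psi'$ vanishes for different
classes, and otherwise has the form $c\,\tau^{a_\mu-a_\nu}$ with a constant
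$c$. Hence, with $\Theta=\bigoplus\tau^{a_\mu}I$, {\it the matrix
$\Theta^{-1}\Psi'\Theta$ is constant}. It is block triangular, and its
eigenvalues are the elements $\mu_0$.

The next lemma is needed only when $P$ has a pole.

\begin{lem}\label{pole}
Every convergent square matrix $\Phi$ is equivalent to $\Phi'\oplus\Phi''$,
where $\Phi'$ is holomorphic and $\Phi''$ has a contracting inverse.
\end{lem}

{\it Proof}. For each standard basis vector $v\in\D^m$ choose a relation
$\sum_{i=0}^m\Phi^ivc_i=0$ with $\min_i\ord c_i=0$. Put
$Q_v=\sum T^ic_i\in\R[T]$, where $T$ is a central variable. Choose a monic
$f=\sum f_jT^j\in\F[T]$ of degree $e\ge1$ which is prime to all the
non-zero polynomials $\overline Q_v\in\K[T]$. Consider the $\R$-linear map
$(a,b)\mapsto fa+Q_vb$ from pairs with $\deg a<m$, $\deg b<e$ to
polynomials of degree less than $m+e$. It is bijective modulo $\tau$, hence
bijective.

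Let $\Lambda$ be the $\R$-module generated by all $\Phi^iv$, $0\le i<m$. It
is free of rank $m$. The map $\sum T^ia_i\mapsto\sum\Phi^iva_i$ annihilates
$Q_v\R[T]$, so $\Phi^j\Lambda\subset f(\Phi)\Lambda$ for $0\le j\le e$.
Therefore $f(\Phi)$ is invertible, and in a basis of $\Lambda$ the commuting
matrices
$$
G_j=\Phi^jf(\Phi)^{-1},\qquad 0\le j\le e,
$$
are holomorphic. By Lemma \ref{PD} we can choose the basis so that
$G_0=G'\oplus G''$, where the eigenvalues of $\overline{G'}$ have absolute
values at least 1 and $G''$ is contracting. Since $\Phi$ commutes with
$G_0$, (S) gives a corresponding splitting $\Phi=\Phi'\oplus\Phi''$.

The matrix $f(\Phi')=G'^{-1}$, of size $m'$ say, is holomorphic. So $\Phi'$
preserves the module $\sum_{0\le j<e}\Phi'^j\R^{m'}$, and is holomorphic in
its basis.

On the second summand, triangularize the matrices $\overline G_j$
simultaneously. Their entries $\gamma_j$ at any fixed diagonal position
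satisfy
$$
\gamma_j^e=\gamma_e^j\gamma_0^{e-j},\qquad \sum f_j\gamma_j=1,\qquad|\gamma_0|<1 .
$$
If $|\gamma_e|\le|\gamma_0|$, then all $|\gamma_j|<1$, which is impossible.
Thus $|\gamma_e|>|\gamma_0|$, and so $|\gamma_{e-1}|<|\gamma_e|$. On this
summand $G_e$ therefore has a holomorphic inverse, and
$\Phi''^{-1}=G_{e-1}G_e^{-1}$ is contracting. $\quad\blacksquare$

\medskip
Fix a set $Z$ of representatives of the orbits of $\zeta\mapsto\zeta^q$ on
$\Fb$, and let $e(\zeta)$ be the degree of $\zeta$ over $\F$.

\begin{teo}\label{split}
Every convergent square matrix $\Phi$ is equivalent to a finite direct sum
\begin{equation}\label{dec}
\Phi_\infty^{-1}\oplus\bigoplus_{\zeta\in Z}(\zeta I+\Phi_\zeta),
\end{equation}
where the components $\Phi_\infty,\Phi_\zeta$ are contracting, and
$\Phi_\zeta$ is a series in $\tau^{e(\zeta)}$. Every formal intertwiner of
two such sums is block diagonal, and its $\zeta$-block is a series in
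$\tau^{e(\zeta)}$. Only the summand $\Phi_0$ can have non-zero solutions. If
$\Phi$ is holomorphic, the eigenvalues of $\overline{\Phi_0}$ are those of
$\overline\Phi$ in the open unit disk, with the same multiplicities.
\end{teo}

{\it Proof}. By Lemma \ref{pole} it suffices to decompose a holomorphic
$\Phi$. The matrix $\Psi$ of Lemma \ref{PD} is a direct sum. One summand
collects the eigenvalues with $|\mu|>1$. Shearing makes it constant, with a
contracting inverse. Each remaining summand belongs to some $\zeta\in Z$,
and collects the eigenvalues with $|\mu-\zeta^{q^{a_\mu}}|<1$ for some
$0\le a_\mu<e=e(\zeta)$. Conjugate it by $\bigoplus\tau^{a_\mu}I$. A term of
degree $n\ge0$ in the block $(\mu,\nu)$ acquires the degree
$n-a_\mu+a_\nu$. This number exceeds $-e$ and, by \eqref{res}, is divisible
by $e$. We obtain a holomorphic series in $\tau^e$. Its constant term is
block triangular with eigenvalues $\mu^{q^{-a_\mu}}$, whose distance from
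$\zeta$ is less than 1. This proves \eqref{dec} and the last assertion.

By (S), there are no non-zero intertwiners between summands with different
$\zeta\in Z$. For equal $\zeta$, the terms of an intertwiner with degrees in
one residue class modulo $e(\zeta)$ again form an intertwiner. By (S) it
vanishes unless the class is zero. An intertwiner $X\ne0$ between
$\Phi_\infty^{-1}$ and $\Xi=\zeta I+\Phi_\zeta$ would satisfy
$X=\Phi_\infty X\Xi$ or $X=\Xi X\Phi_\infty$. Its leading coefficient would
be fixed by a linear operator whose eigenvalues lie in the open unit disk,
which is impossible.

Finally, we may assume that all components have norm less than 1. A
solution of a summand other than $\Phi_0$ then satisfies
$|u(t)|\le|u(xt)|$ for small $t$. Since $u(x^nt)\to0$, we get $u=0$.
$\quad\blacksquare$

\medskip
We now reduce contracting matrices. The word ``unitriangular'' will mean
lower block triangular with identity blocks on the diagonal.

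\begin{teo}\label{tri}
A contracting matrix $\Phi$ is equivalent to $N\oplus(M+F)$, where $N$ is
constant and nilpotent, $M=M_1\oplus\dots\oplus M_l$ is a model, and
$F=(F_{ji})$ is convergent with $F_{ji}=0$ for $j\le i$. The size of the
part of $M$ of slope $0$ is the number of non-zero eigenvalues of
$\overline\Phi$. There is a unique formal unitriangular $\widehat U$ with
$(M+F)\widehat U=\widehat UM$.
\end{teo}

{\it Proof}. If a subspace of $\D^m$ is invariant under a holomorphic
matrix, its intersection with $\R^m$ is an invariant direct summand of
$\R^m$. In an adapted basis the restriction and the quotient are
holomorphic, and the eigenvalues of the constant term are shared between
them.

Apply this to the Fitting decomposition
$\D^m=\ker\Phi^m\oplus\operatorname{im}\Phi^m$. On the kernel $\Phi$ has a
nilpotent Jordan form $N$, as over any skew field. On the image it is
invertible and contracting, and its constant term has all the non-zero
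eigenvalues of $\overline\Phi$. The only point of $\Fb$ in the open unit
disk is 0. Hence \eqref{two} and shearing turn this restriction into a
triangular matrix with two diagonal blocks. The first is a pure model of
slope 0, of the required size. The second, which we now call $\Psi$, is
invertible and holomorphic, with $\overline\Psi$ nilpotent. Let $n$ be its
size. We must triangularize $\Psi$.

We use the Dieudonn\'e--Manin theorem in the following form
(\cite{La}, Appendix B.1; see also \cite{T}, Proposition 5.1.3). {\it Let
$V$ be a finite-dimensional vector space over $\K((T))$ with a bijection
$\tau$ which is semilinear for $\sum c_kT^k\mapsto\sum c_k^qT^k$. Then $V$
is a direct sum of subspaces with bases $v,\tau v,\dots,\tau^{h-1}v$, where
$\tau^hv=T^rv$, and $h\ge1$, $r\in\mathbb Z$ are coprime.}

Let $V$ be the space of formal rows of length $n$, let $\Lambda$ consist of
the rows of order at least 0, and put $Tv=v\Psi$. Then
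$T^n\Lambda\subset\tau\Lambda$, and $\tau^a\Lambda\subset T\Lambda$ for some
$a$. So the $T$-adic and $\tau$-adic topologies coincide,
$\dim_{\K}\Lambda/T\Lambda<\infty$, and $V=\bigcup_kT^{-k}\Lambda$. Thus $V$
is finite-dimensional over $\K((T))$, and the theorem applies to left
multiplication by $\tau$. In each summand $r>0$, since otherwise
$v=T^{-r}\tau^hv$ would give $\ord v\ge\ord v+h$. The vectors $\tau^iT^jv$
with $0\le i<h$, $j\in\mathbb Z$ are the same as those with $i\in\mathbb Z$,
$0\le j<r$. Hence $v,Tv,\dots,T^{r-1}v$ is a basis of the summand over
$\widehat\D$, on which $T$ acts by $E_{h/r}$. Taking all these vectors as
rows, we get an invertible formal $\widehat L$ with
$$
\widehat L\Psi=M'\widehat L,
$$
where $M'$ is a model with positive slopes.

Let $h/r$ be the least slope of $M'$, and $L$ the corresponding block row
of $\widehat L$. We claim that $L$ converges. We may assume that
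$\|\Psi\|\le1$. For all $k\ge0$,
$$
L=\tau^{-hk}L\Psi^{rk},\qquad \ord\Psi^{rk}\ge hk-c,
$$
with $c$ independent of $k$. Fix an integer $a$, and let $L'$ be the finite
sum of the terms of $L$ of degree at most $a+c$. Then $L$ and
$\tau^{-hk}L'\Psi^{rk}$ have the same coefficient of $\tau^a$. But
$$
\|\tau^{-hk}L'\Psi^{rk}\|\le\|L'\|^{q^{-hk}} .
$$
Letting $k\to\infty$ we see that this coefficient has absolute value at
most 1. Thus $\|L\|\le1$.

The kernel of $L$ in $\D^n$ is invariant under $\Psi$. On the quotient
$\Psi$ acts by the first block of $M'$. On the kernel it is holomorphic
with a nilpotent constant term, and formally equivalent to the sum of the
other blocks. Induction on the number of slopes gives the triangular form.

It remains to find $\widehat U$. Let $G$ be strictly lower block triangular
and $U$ unitriangular. The equation $(M+F)U=U(M+G)$ means that for $i<j$
\begin{equation}\label{rec}
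U_{ji}M_i-M_jU_{ji}+G_{ji}=F_{ji}+\sum_{i<k<j}(F_{jk}U_{ki}-U_{jk}G_{ki}).
\end{equation}
For $G=0$, Lemma \ref{hom} and induction on $j-i$ give a unique formal
solution. $\quad\blacksquare$

\medskip
An intertwiner between a nilpotent matrix and an invertible one is zero,
and the Jordan type of $N$ is determined by the ranks of its powers. Hence
this type and the class of $M$, described in Sect.~2, are complete formal
invariants of $\Phi$. We call $M$ {\it the model of $\Phi$}.

\section{CONTINUOUS SOLUTIONS}

A germ $W$ of an $\F$-linear map from $(\K)^s$ to $(\K)^m$ has the
{\it asymptotic expansion} $\sum w_k\tau^k$ if, for every $n$,
$$
\Big|W(z)-\sum_{k<n}w_kz^{q^k}\Big|=O(|z|^{q^n}),\qquad z\to0 .
$$
It suffices to have, for each $a>0$, the bound $O(|z|^a)$ for all large
$n$. Such a germ is continuous. A convergent series is the expansion of its
sum. Sums and compositions of germs have as expansions the sums and
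products of the series.

\begin{lem}\label{sum}
Let $M,M'$ be pure models of slopes $\sigma<\sigma'$, and let a germ $f$
have the expansion $F$. Then the formal solution $X$ of \eqref{homol} is the
expansion of a germ $y$ satisfying $y\circ M-M'\circ y=f$.
\end{lem}

{\it Proof}. Put $\val z=-\log_q|z|$. Choose $b\ge1$ and $\alpha>0$ such
that on the ball $\{\val z\ge b\}$ the map $f$ is defined and $\F$-linear,
and $\val f(z)\ge\alpha\val z$. The ball is an $\F$-subspace, so there is an
$\F$-linear projection $\chi$ of the whole space onto it. Note that
$\val\chi(z)\ge\max(\val z,1)$. Put
$$
y_n=M'^n\circ f\circ\chi\circ M^{-n-1},\qquad n\ge0 .
$$

Let $|z|<1$. With positive constants $c_i$ independent of $n$ and $z$, we
have
$$
\max\bigl(\val M^{-n-1}(z),1\bigr)\ge\frac{c_1q^{-\sigma n}}{n+1}\val z .
$$
For $\sigma>0$ this follows from the form of the powers of $M$. For
$\sigma=0$ we use $\val M^{-n-1}z\ge\val z-c_2(n+1)$ and the inequality
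$\max(v-a,1)\ge v/(a+1)$, valid for $v,a\ge0$. Consequently
$$
\val y_n(z)\ge\frac{c_3\,q^{(\sigma'-\sigma)n}}{n+1}\val z .
$$

Thus $y=\sum y_n$ converges for $|z|<1$, and for any $a$ all sufficiently
remote tails of this series are $O(|z|^a)$. Each $y_n$ coincides near zero
with $M'^n\circ f\circ M^{-n-1}$, so it has the expansion $M'^nFM^{-n-1}$.
Therefore $y$ has the expansion $X$. The series for $y\circ M-M'\circ y$
telescopes to $f\circ\chi$, which equals $f$ near zero. $\quad\blacksquare$

\begin{teo}\label{main}
Let $P$ be any convergent $m\times m$ matrix, $\Phi=xI+P$. There exist a
model $M$ of the component $\Phi_0$, of size $s$ say, and an injective
continuous $\F$-linear germ $W$ from $(\K)^s$ to $(\K)^m$, with the
following properties. We have $\Phi\circ W=W\circ M$, the germ $W$ has an
asymptotic expansion $\widehat W=\sum_{k\ge0}w_k\tau^k$ of rank $s$, and
$$
u(t)=W(g(t))
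$$
is a bijection from the solutions $g$ of $M$, given blockwise by
\eqref{gsol}, onto the germs of continuous $\F$-linear solutions of
$\tau du=P(\tau)u$. If $M$ has at most one slope, then $\widehat W$
converges and $W$ is its sum.
\end{teo}

{\it Proof}. Apply Theorem \ref{split} to $\Phi$ and Theorem \ref{tri} to
$\Phi_0$. A solution of $N$ vanishes near zero, since $u(x^mt)=N^mu(t)=0$.
So the inclusion of the summand $M+F$ gives a convergent matrix $V$, with a
convergent left inverse, such that $\Phi V=V(M+F)$ and $V$ induces a
bijection of solutions.

Solve \eqref{rec} with $G=0$ by Lemma \ref{sum}, by induction on $j-i$. We
obtain a unitriangular germ $U$ with the expansion $\widehat U$, such that
$(M+F)\circ U=U\circ M$. Being unitriangular, $U$ has a continuous
$\F$-linear inverse, so it also induces a bijection of solutions.

Choose $a\ge0$ with $\ord(V\widehat U\tau^a)\ge0$, put
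$W=V\circ U\circ\tau^a$, and replace $M$ by the equivalent model
$\tau^{-a}M\tau^a$. If there is at most one slope, then $U=I$.
$\quad\blacksquare$

\medskip
Next we determine when systems with constant coefficients suffice.

\begin{teo}\label{const}
In the setting of Theorem \ref{main} the following are equivalent.

{\rm(i)} The model $M$ has no positive slopes.

{\rm(ii)} There are a constant matrix $C$ and a holomorphic $W$ such that
$g\mapsto W(g)$ is a bijection from the solutions of $\tau dg=Cg$ onto the
solutions of $\tau du=P(\tau)u$.

{\rm(iii)} Each solution $u$ equals $Y(g)$ for some convergent matrix $Y$
and some solution $g$ of a system with constant coefficients, of any size.

If $P$ is holomorphic, the total size of the blocks of positive slope is
\begin{equation}\label{defect}
\rank\,(xI+P)^m-\rank\,(xI+\pi_0)^m .
\end{equation}
For a given $\pi_0$, the conditions hold for all holomorphic $P$ with this
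constant term if and only if $-x$ is not an eigenvalue of $\pi_0$. In that
case $s$ is the number of eigenvalues of $\pi_0$ in the open unit disk.
\end{teo}

{\it Proof}. By Theorem \ref{main}, (i) implies (ii) with $C=M-xI$.
Clearly (ii) implies (iii).

Suppose that (iii) holds and $\sigma_l>0$. The last block of $M+F$
corresponds to an invariant subspace. So $M_l$ is intertwined with $\Phi$
by a convergent matrix having a convergent left inverse, and (iii) holds
for $M_l$ too. Take a solution \eqref{gsol} of $M_l$ for which the first
coordinate $c$ of $z$ is non-zero. Its first coordinate is $Y(g)$, where
$Y=\sum y_k\tau^k$ is a convergent row and $g(xt)=Bg(t)$ with a constant
$B$.

Let $b\ge1$ be divisible by the denominator of $\sigma_l$ and by a large
power of $p$, so that $B^b$ is diagonalizable. Since $g(x^{bn})\to0$, for
large $n$ we have a finite sum $g(x^{bn})=\sum_i\beta_i^nz_i$ with
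$0<|\beta_i|<1$. Hence, for large $n$,
$$
c^{q^{\sigma_lbn}}=\sum_{i,k}y_kz_i^{(k)}\bigl(\beta_i^{q^k}\bigr)^n
=\sum_ja_j\gamma_j^n .
$$
Here we have collected the terms with equal bases and dropped those which
vanish. The last sum is non-empty, and the $\gamma_j$ are distinct and
non-zero. Only finitely many $|\gamma_j|$ exceed any given positive number.

Put $\rho=\max|\gamma_j|$. The terms with $|\gamma_j|<\rho$ contribute
$o(\rho^n)$. By the invertibility of the Vandermonde matrix, the sum of the
others has absolute value at least $c_1\rho^n$, with $c_1>0$, for
infinitely many $n$. This contradicts the doubly exponential decay of the
left-hand side. So (iii) implies (i).

Let $P$ be holomorphic. All the summands in Theorems \ref{split} and
\ref{tri} other than $N$ are invertible, so $m-\rank\Phi^m$ is the size of
$N$. The number $m-\rank\overline\Phi^{\,m}$ is the multiplicity of the
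eigenvalue 0 of $\overline\Phi$. By the same theorems it is the size of $N$
plus the total size of the blocks of positive slope. This proves
\eqref{defect}.

If $xI+\pi_0$ is invertible, both ranks equal $m$ and $N$ is absent, which
also gives the value of $s$. Otherwise take coordinates in which $\pi_0$ is
triangular, and put $P=\pi_0+\tau I$. Then $\Phi$ is invertible, and
\eqref{defect} is positive. $\quad\blacksquare$

\medskip
{\it Remarks}. 1). With $\mu_i=\lambda_i+x$, the condition \eqref{nonres}
reads $\mu_i\ne\mu_j^{q^k}$. It excludes eigenvalues in $\Fb$, so Lemma
\ref{PD} gives $\Psi=A$. This recovers Theorem 2 of \cite{K2}.

2). For a simple resonant example take $0<|\mu|<1$ and
$$
\Phi=\begin{pmatrix}\mu&0\\ \tau&\mu^q\end{pmatrix},\qquad
W=\begin{pmatrix}1&0\\0&\tau\end{pmatrix},\qquad
M=\begin{pmatrix}\mu&0\\1&\mu\end{pmatrix}.
$$
Then $\Phi W=WM$. The coefficient of $\tau$ shows that no series with
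$w_0=I$ intertwines $\Phi$ with $\overline\Phi$.

3). Let $m=1$, $\pi_0=-x$, and let $h\ge1$ be the least index with
$\pi_h\ne0$. This is the case in which shearing was seen to fail in
\cite{K2}. The model is $\tau^h$, the series $W$ converges, and the
solutions are $u(\sum\xi_nx^n)=W(\sum\xi_nz^{q^{hn}})$, $|z|<1$.

\section{CONVERGENCE AND ANALYTIC CLASSIFICATION}

For $\sigma>0$ let $\mathcal B_\sigma$ be the additive group of sequences
$(\eta_n)_{n\ge0}$ in $\K$ with $\log^+|\eta_n|=O(q^{-\sigma n})$. Put
$$
\NN_0=\K,\qquad
\NN_\sigma=\{(\eta_n):\ (\eta_{n+1}-\eta_n)\in\mathcal B_\sigma\}\big/\mathcal B_\sigma
\quad(\sigma>0).
$$
These groups are non-zero. Indeed, for $\sigma>0$ a constant sequence $c$
has a non-zero class exactly when $|c|>1$.

\begin{lem}\label{coker}
Let $M,M'$ be pure models of sizes $m,m'$ and slopes $\sigma<\sigma'$. The
cokernel of the operator $X\mapsto XM-M'X$ on convergent matrices is
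isomorphic to $\NN_\sigma^{\,mm'(\sigma'-\sigma)}$.
\end{lem}

{\it Proof}. In this proof, sequences indexed by $n\in\mathbb Z$ vanish for
all sufficiently negative $n$.

Let $\sigma=0$ and $\sigma'=h/r$. The matrix $M'$ permutes the columns with
a single non-zero entry which is a power of $\tau$. Since $M'^r=\tau^hI$,
all orbits are infinite, and there are $m'h/r$ of them. Let $b$ run over
their representatives. Every formal $m'\times m$ matrix is uniquely
$\sum_{b,n}M'^nb\,\omega_{b,n}$ with constant rows $\omega_{b,n}$ of length
$m$. As $\tau^k\omega=\omega^{(k)}\tau^k$, it converges if and only if these
rows are bounded. For each $b$ the operator acts by
$$
(\omega_n)\longmapsto(\omega_nM-\omega_{n-1}).
$$
Since $M^n\to0$, the formula $(\varphi_n)\mapsto\sum\varphi_nM^n$ maps the
bounded sequences onto $(\K)^m$. This map annihilates the image of the
operator. Conversely, if $\sum\varphi_nM^n=0$, then
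$$
\omega_n=\sum_{k\le n}\varphi_kM^{k-n-1}=-\sum_{k>n}\varphi_kM^{k-n-1}
$$
is a bounded preimage of $(\varphi_n)$. The cokernel is thus
$(\K)^{mm'\sigma'}$.

Let $\sigma>0$, and put $\theta X=M'XM^{-1}$. Our operator is
$X\mapsto(1-\theta)(XM)$, so it has the same image as $1-\theta$. The map
$\theta$ permutes the matrices with a single non-zero entry which is a
power of $\tau$. If $r$ is a common denominator of the slopes, $\theta^r$
multiplies them by $\tau^{r(\sigma'-\sigma)}$. So all orbits are infinite,
and there are $mm'(\sigma'-\sigma)$ of them. With $b$ running over their
representatives, every formal matrix is uniquely
$\sum_{b,n}\theta^n(\eta_{b,n}b)$, $\eta_{b,n}\in\K$.

The non-zero entry of $\theta^n(\eta b)$ is $\eta^{q^j}\tau^k$, where
$j=\sigma'n+O(1)$ and $k=(\sigma'-\sigma)n+O(1)$. Hence the matrix converges
if and only if $(\eta_{b,n})_{n\ge0}\in\mathcal B_\sigma$ for each $b$. The
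operator $1-\theta$ acts by $(\eta_n)\mapsto(\eta_n-\eta_{n-1})$. Passing to
partial sums therefore identifies its cokernel on each orbit with
$\NN_\sigma$. $\quad\blacksquare$

\medskip
Fix a model $M$. Consider pairs $(\Phi,X)$, where $\Phi$ is convergent and
$X$ is an invertible formal matrix with $\Phi X=XM$. We identify
$(\Phi,X)$ with $(V\Phi V^{-1},VX)$ for every convergent invertible $V$, and
denote the set of classes by $\mathcal S(M)$. By Theorem \ref{split}, every
class contains a pair with a contracting $\Phi$, that is, a system with a
regular singularity.

\begin{teo}\label{moduli}
There is a bijection
$$
\mathcal S(M)\longrightarrow\prod_{i<j}\NN_{\sigma_i}^{\,m_im_j(\sigma_j-\sigma_i)}
$$
such that the following are equivalent: the image of $(\Phi,X)$ is zero;
$X$ converges; $\Phi$ is equivalent to $M$. The equivalence classes of
convergent matrices formally equivalent to $M$ are the orbits in
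$\mathcal S(M)$ of the group of invertible matrices commuting with $M$.
\end{teo}

{\it Proof}. By Theorems \ref{split} and \ref{tri} we may take
$\Phi=M'+F'$, with a model $M'$ and a formal unitriangular intertwiner
$\widehat U$. By Lemma \ref{hom}, $V=\widehat U^{-1}X$ is block diagonal and
convergent. Acting by $V^{-1}$ we obtain the pair
$(M+V^{-1}F'V,\,V^{-1}\widehat UV)$.

So every class contains a matrix $M+F$ together with its unique formal
unitriangular intertwiner, and every convergent strictly lower block
triangular $F$ gives a class. Two such matrices $F,G$ give the same class
exactly when $(M+F)U=U(M+G)$ for a convergent unitriangular $U$.

For $i<j$ fix a set $S_{ji}\ni0$ of representatives of the cokernel of
$Y\mapsto YM_i-M_jY$ on convergent matrices. This operator is injective by
Lemma \ref{hom}. Hence, given $F$, the equations \eqref{rec} determine by
induction on $j-i$ unique matrices $G_{ji}\in S_{ji}$ and unique convergent
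$U_{ji}$. Thus each class contains exactly one $G\in\prod S_{ji}$, and Lemma
\ref{coker} gives the bijection.

The value $G=0$ corresponds to the class of $(M,I)$, which consists of the
pairs with a convergent $X$. Two choices of $X$ for the same $\Phi$ differ
by an invertible right factor commuting with $M$. Such a factor converges
by Lemma \ref{hom}. The remaining assertions follow. $\quad\blacksquare$

\medskip
In particular, the series $\widehat W=V\widehat U\tau^a$ of Theorem
\ref{main} converges if and only if all the invariants of
$(M+F,\widehat U)$ vanish. The two kinds of invariants already occur for
$m=2$. For
$$
\Phi=\begin{pmatrix}\mu&0\\ \sum f_n\tau^n&\tau\end{pmatrix},\qquad 0<|\mu|<1,
$$
the invariant is $\sum f_n^{1/q^n}\mu^n\in\NN_0$. For
$$
\Phi=\begin{pmatrix}\tau&0\\ c\tau&\tau^2\end{pmatrix}
$$
it is the class of the constant sequence $c$ in $\NN_1$. In this case
$\widehat U_{21}=\sum_{n\ge0}c^{q^{2n}}\tau^n$, so the system is equivalent
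to its model $\diag(\tau,\tau^2)$ exactly when $|c|\le1$.

Theorems \ref{tri} and \ref{moduli} involve only matrices over the skew
fields, and $\K$ is also the completed algebraic closure of
$\mathbf F_{q^e}((x))$. So they apply to $\Phi_\infty$ and to every
component $\Phi_\zeta$ in \eqref{dec}, with $q^{e(\zeta)}$ and
$\tau^{e(\zeta)}$ in place of $q$ and $\tau$. This completes the
classification.

\begin{teo}\label{rigid}
Two convergent square matrices are formally equivalent if and only if, for
each $\zeta\in Z\cup\{\infty\}$, their components have similar nilpotent
parts and equivalent models. They are equivalent if and only if, in
addition, each pair of components gives the same orbit in Theorem
\ref{moduli}. A formal class consists of a single equivalence class if and
only if the model of each component has at most one slope.
\end{teo}

{\it Proof}. By Theorem \ref{split}, an intertwiner is block diagonal, and
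its $\zeta$-block commutes with $\zeta I$. So it intertwines the components
themselves. It also respects their splittings into nilpotent and invertible
parts. The assertions now follow from Theorems \ref{tri} and \ref{moduli},
since all the groups $\NN_\sigma$ are non-zero. $\quad\blacksquare$

\medskip
{\it Remark}. The normalization $C=\pi_0$, $w_0=I$ of \cite{K2} can be
achieved with a convergent $W$ whenever it can be achieved formally, with
no condition on $\pi_0$. Indeed, let $\Phi X=XA$, where $A=xI+\pi_0$ and
$X\equiv I\pmod\tau$. The components of a constant matrix are constant, so
by Theorem \ref{rigid} we have $\Phi V=VA$ for a convergent invertible $V$.
Every term of $V^{-1}X$ commutes with $A$. If $Y$ is a sufficiently long
partial sum of this series, then $W=VY$ is convergent, $W\equiv I\pmod\tau$,
and $\Phi W=WA$.

\end{document}
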